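\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Ls}{\ensuremath{\langle \R,+,{<},\Z\rangle}}
\newcommand{\Ss}{\ensuremath{\langle \R,+,{<},1\rangle}}

\begin{document}

\title[Deciding whether the integer predicate is needed]
{Deciding whether the integer predicate is needed in real addition:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

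\begin{abstract}
We give a short proof of a theorem of B\`es and Choffrut: one can decide
whether a given \Ls-definable relation is \Ss-definable. A formula for the
relation yields a periodic family of hyperplanes such that the relation is a
union of its cells. We show that \Ss-definability holds exactly when finitely
many of these hyperplanes suffice, and this condition is a sentence of \Ls.

The same argument gives a new proof of their topological characterization of
\Ss-definability, on which the decision procedure no longer depends.
\end{abstract}

\maketitle

\section{Introduction}

A formula of the structure \Ls\ may mention the integers and nevertheless
define a relation which is already definable in \Ss. B\`es and Choffrut proved
that one can decide, for formulas of any arity, whether this is the case. This
is the main result of \cite{BC21}, and our purpose is to give it a simpler
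proof.

The original proof adapts Muchnik's treatment of Presburger arithmetic
\cite{Muc03}. It first establishes that an \Ls-definable relation is
\Ss-definable exactly when its singular points are finite in number and its
rational sections are \Ss-definable. This requires a study of the directions
in which the relation is locally invariant, the finiteness of the number of
neighborhood types, an adjacency relation between these types, and an
induction on a pair of dimensions which builds a defining formula. Two further
arguments are then needed to express singularity, and the quantification over
rational sections, in first-order logic.

We avoid all these steps by looking at the hyperplanes which the input formula
provides. From the formula we compute an integer $m$ such that the relation is
a union of cells cut out by the hyperplanes
\[
a_1x_1+\cdots+a_nx_n=k \qquad (a_i,k\in\Z,\ |a_i|\le m).
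\]
We prove that the relation is \Ss-definable if and only if, for some $N$, the
hyperplanes with $|k|\le N$ are enough. As there are only finitely many
coefficient vectors, this is visibly a first-order condition, with $k$ and $N$
as variables. The one geometric step is Lemma~\ref{le:removal}, whose proof
compares the four vertices of a parallelogram. From the literature we use only
quantifier elimination for \Ss\ and the decidability of \Ls, both of which are
also used in \cite{BC21}.

\subsection*{Other related works}
B\`es and Choffrut later extended their characterization to arbitrary
relations on the reals \cite{BC22}, building on the same local analysis. They
also showed in \cite{BC21} that no structure lies strictly between \Ss\ and
\Ls, a result which Walsberg \cite{Wal20} generalized to o-minimal expansions
of the ordered group of reals by bounded sets. This dichotomy offers another
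road to decidability: search in parallel for an \Ss-definition of the relation
and for a definition of $\Z$ from it. Our proof needs neither the dichotomy
nor the theory of o-minimal structures.

Several of our ingredients have a history. Deciding definability in a reduct
by evaluating one sentence of a decidable theory is the method of
\cite{Muc03,BC21}, and a sentence asserting that a threshold exists is in the
spirit of \cite{GS66,Cho08}. Lemma~\ref{le:grid} is an application of
Fourier--Motzkin elimination \cite[Section 12.2]{Sch86}; it is a weak variant
of the known descriptions of \Ls-definable relations \cite{Wei99,BFL08,FL26}.
The equivalence $\sim$ is taken from \cite{BC21} and has its origin in the
theory of Nef polyhedra \cite{BN88}. The closest precursor of
Lemma~\ref{le:removal} known to us is the proof of
\cite[Proposition 4.7]{BC21}, where superfluous hyperplanes are discarded from
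the description of a single neighborhood.

The paper is organized as follows. Section~\ref{sec:prelim} states the two
results we quote. Section~\ref{sec:arr} associates an arrangement of
hyperplanes with every formula. Section~\ref{sec:removal} shows how to discard
hyperplanes, and Section~\ref{sec:dec} completes the proof of the main
theorem. Section~\ref{sec:char} is a complement, in which we recover the
characterization of \cite{BC21} and the self-definable criterion that goes
with it.

\section{Preliminaries}
\label{sec:prelim}

For $a,x\in\R^n$ we write $a\cdot x$ for the scalar product, $|x|$ for the
maximum norm, and $B(x,r)$ for the set $\{y \mid |y-x|<r\}$. Hyperplanes are
affine. A hyperplane is \emph{rational} if it has an equation $a\cdot x=k$
with $a\in\Z^n\setminus\{0\}$ and $k\in\Z$.

Definable means first-order definable without parameters, and $\Z$ is a unary
predicate. Since $1$ is definable in \Ls, we allow it in formulas. Subtraction
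and multiplication by a fixed integer are used as abbreviations.

\begin{thm}[\cite{FR75}]
\label{th:qe}
The \Ss-definable subsets of $\R^n$ are the finite Boolean combinations of
sets $\{x\mid a\cdot x<k\}$ with $a\in\Z^n$ and $k\in\Z$.
\end{thm}

\begin{thm}[\cite{Mil01,Wei99}]
\label{th:theory}
The first-order theory of \Ls\ is decidable.
\end{thm}

\section{Arrangements}
\label{sec:arr}

\subsection{Cells}

\begin{defi}
An \emph{arrangement} is a set $\cA$ of hyperplanes of $\R^n$ such that every
bounded set meets only finitely many of them. Two points are in the same
\emph{$\cA$-cell} if, for every $H\in\cA$, they both lie on $H$ or both lie
strictly on the same side of $H$. We say that $\cA$ \emph{describes}
$X\subseteq\R^n$ if $X$ is a union of $\cA$-cells.
\end{defi}

The cells are nonempty convex sets which partition $\R^n$, and there are
finitely many of them if $\cA$ is finite. The sets described by $\cA$ are
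closed under complement and arbitrary union, and they are also described by
any larger arrangement. Theorem~\ref{th:qe} says that a relation is
\Ss-definable if and only if some finite arrangement of rational hyperplanes
describes it.

Call a radius $r>0$ \emph{$\cA$-small for $x$} if every hyperplane of $\cA$
which meets $B(x,r)$ passes through $x$. All sufficiently small radii have
this property, because only finitely many hyperplanes of $\cA$ meet $B(x,1)$.

\begin{defi}
Let $X\subseteq\R^n$ be fixed. We write $x\sim y$ if the equivalence
$x+w\in X\leftrightarrow y+w\in X$ holds for all $w$ in some ball centered at
$0$.
\end{defi}

\begin{lem}
\label{le:cell}
If $\cA$ describes $X$ and $x,y$ lie in the same $\cA$-cell, then $x\sim y$.
\end{lem}

\begin{proof}
Let $r$ be $\cA$-small for $x$ and for $y$, and let $|w|<r$. A hyperplane of
$\cA$ contains either both $x$ and $y$ or neither. In the first case the
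positions of $x+w$ and $y+w$ relative to it depend on $w$ only. In the second
case both points stay on the side where $x$ and $y$ lie. So $x+w$ and $y+w$
are in the same cell.
\end{proof}

\subsection{The arrangement of a formula}

For $m\ge1$ let $V_m$ be the finite set of nonzero vectors $a\in\Z^n$ with
$|a|\le m$. The hyperplanes $a\cdot x=k$ with $a\in V_m$ and $k\in\Z$ form an
arrangement, which we denote by $\cG_m$ in every dimension.

\begin{lem}
\label{le:grid}
From an \Ls-formula $\phi(x_1,\dots,x_n)$ one can compute an integer $m$ such
that $\cG_m$ describes the relation defined by $\phi$.
\end{lem}

\begin{proof}
We argue by induction on $\phi$. An atomic formula can be written
$a\cdot x<k$, $a\cdot x=k$ or $a\cdot x\in\Z$, with $a\in\Z^n$ and $k\in\Z$,
and we take $m=\max(1,|a|)$. For a Boolean combination we take the largest of
the integers found for its components.

Suppose that $\phi(x)$ is $\exists t\,\theta(x,t)$ and that $m$ is suitable
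for $\theta$. We claim that $2m^2$ is suitable for $\phi$. Projection commutes
with arbitrary unions, so it is enough to project a single $\cG_m$-cell of
$\R^{n+1}$. For each $(a,b)\in V_m$, such a cell prescribes that
$a\cdot x+bt$ equal a given integer or lie strictly between two given
consecutive integers. It is thus defined by finitely many conditions
$a\cdot x+bt\triangleleft k$, with $(a,b)\in V_m$, $k\in\Z$ and
${\triangleleft}\in\{<,\le\}$.

Finitely many bounds on $t$ have a common solution if and only if each upper
bound is compatible with each lower bound. Hence the projection is defined by
the conditions with $b=0$ together with, for every pair of conditions
$a\cdot x+bt\triangleleft k$ and $a'\cdot x-b't\triangleleft' k'$ with
$b,b'>0$, the inequality
\[
(b'a+ba')\cdot x\ \le\ b'k+bk',
\]
made strict if $\triangleleft$ or $\triangleleft'$ is strict. In all these
inequalities the right-hand side is an integer and the coefficients are
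integers of absolute value at most $2m^2$. So $\cG_{2m^2}$ describes the
projection.
\end{proof}

\section{Removing hyperplanes}
\label{sec:removal}

Suppose that a relation is described by an infinite arrangement $\cA$ and also
by a finite arrangement $\cB$. We want to show that a finite part of $\cA$
describes it. One cannot simply take $\cA\cap\cB$.

\begin{exa}
In the plane, $X=\{(0,0)\}$ is described by the arrangement $\cA$ of
horizontal and vertical lines through integer points, and by the arrangement
$\cB$ of the two lines $x_1=\pm x_2$. They have no line in common. The lines
of $\cA$ to be kept are the two axes, that is, those which contain a cell of
$\cB$.
\end{exa}

This rule works in general. The following lemma gives the reason.

\begin{lem}
\label{le:removal}
Let $\cA$ describe $X$ and let $\cC\subseteq\cA$. Assume that every
$x\in\R^n$ belongs to a convex set $P$ such that
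\begin{enumerate}
\item $y\sim x$ for all $y\in P$;
\item every hyperplane of $\cA$ which contains $P$ belongs to $\cC$.
\end{enumerate}
Then $\cC$ describes $X$.
\end{lem}

\begin{proof}
Let $D$ be a $\cC$-cell. Since $D$ is connected, it suffices to show that
membership in $X$ is locally constant on $D$. Fix $x\in D$ and let $P$ be as
in the statement.

Choose $y\in P$ lying on as few hyperplanes of $\cA$ as possible. Then every
hyperplane $H\in\cA$ through $y$ contains $P$. Otherwise we could move $y$
slightly towards a point of $P\setminus H$: it would stay in $P$, leave $H$,
and reach no new hyperplane of $\cA$, contrary to its choice.

By (1) there is a radius $r$ which is $\cA$-small for $y$ and such that
$x+w\in X\leftrightarrow y+w\in X$ whenever $|w|<r$. Consider $x+w\in D$ with
$|w|<r$. If $H\in\cA$ passes through $y$ then $H$ contains $P$, so $x\in H$,
and $H\in\cC$ by (2). Since $x$ and $x+w$ are in the same $\cC$-cell, $H$
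contains $x+w$. Being an affine subspace containing $x$, $x+w$ and $y$, it
contains $y+w$. The other hyperplanes of $\cA$ miss $B(y,r)$. Therefore $y$
and $y+w$ are in the same $\cA$-cell, and
\[
x+w\in X\ \leftrightarrow\ y+w\in X\ \leftrightarrow\ y\in X\
\leftrightarrow\ x\in X. \qedhere
\]
\end{proof}

\begin{prop}
\label{pr:finite}
If $X$ is described by an arrangement $\cA$ and by a finite arrangement $\cB$,
then it is described by a finite subset of $\cA$.
\end{prop}

\begin{proof}
Let $\cC$ consist of the hyperplanes of $\cA$ which contain some $\cB$-cell.
It is finite, because there are finitely many $\cB$-cells and each point lies
on finitely many hyperplanes of $\cA$. Apply Lemma~\ref{le:removal}, taking
for $P$ the $\cB$-cell of $x$. Condition (1) is Lemma~\ref{le:cell} for $\cB$,
and condition (2) holds by the definition of $\cC$.
\end{proof}

\section{Decidability}
\label{sec:dec}

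We can now prove the theorem of B\`es and Choffrut.

\begin{thm}
\label{th:main}
There is an algorithm which, given $n\ge1$ and an \Ls-formula
$\phi(x_1,\dots,x_n)$, decides whether the relation $X\subseteq\R^n$ defined
by $\phi$ is \Ss-definable.
\end{thm}

\begin{proof}
Compute $m$ by Lemma~\ref{le:grid}. For a real $N$, let $\cG_{m,N}$ be the
finite set of hyperplanes $a\cdot x=k$ with $a\in V_m$, $k\in\Z$ and
$|k|\le N$.

If some $\cG_{m,N}$ describes $X$, then $X$ is \Ss-definable. Conversely, if
$X$ is \Ss-definable, then a finite arrangement describes it by
Theorem~\ref{th:qe}. By Proposition~\ref{pr:finite} so does a finite subset of
$\cG_m$, and hence so does $\cG_{m,N}$ for $N$ large enough.

Since $V_m=-V_m$, two points $x,y$ are in the same $\cG_{m,N}$-cell if and
only if they satisfy
\[
E(x,y,N):\qquad \forall k\ \Big( (k\in\Z\wedge -N\le k\le N)\rightarrow
\bigwedge_{a\in V_m}(a\cdot x<k\leftrightarrow a\cdot y<k)\Big).
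\]
This is an \Ls-formula, as the conjunction ranges over finitely many fixed
integer vectors. Thus $X$ is \Ss-definable if and only if the sentence
\begin{equation}
\label{eq:sentence}
\exists N\ \forall x\ \forall y\ \big(E(x,y,N)\rightarrow
(\phi(x)\leftrightarrow\phi(y))\big)
\end{equation}
holds in \Ls. This is decidable by Theorem~\ref{th:theory}.
\end{proof}

When the answer is positive we also obtain a quantifier-free \Ss-definition of
$X$. We try $N=0,1,2,\dots$ in (\ref{eq:sentence}) until a witness is found,
and then list the $\cG_{m,N}$-cells which meet $X$.

\section{The topological characterization}
\label{sec:char}

The proof of the main theorem is complete. In this section we show that
Lemma~\ref{le:removal} also yields the characterization from which the theorem
was first derived.

We recall the terminology of \cite{BC21}. A vector $v$ is a \emph{stratum} of
$X$ at $x$ if, in some ball centered at $x$, any two points which differ by a
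real multiple of $v$ are both in $X$ or both outside $X$. The set of strata at
$x$ is written $\Str(x)$; it depends only on the $\sim$-class of $x$. The
point $x$ is \emph{singular} if $\Str(x)=\{0\}$. A \emph{rational section} of
$X$ is its intersection with a hyperplane $x_i=c$, where $c\in\Q$.

A \emph{coordinate subspace} is a subspace $Q$ spanned by some of the
canonical basis vectors $e_1,\dots,e_n$, possibly none or all of them. A point
of $Q$ is \emph{$(X,Q)$-singular} if it is singular for $X\cap Q$, regarded as
a subset of $Q\cong\R^{\dim Q}$.

\subsection{Strata}

Let $\cA$ describe $X$. As in \cite{BN88} we attach to each point $x$ the cone
\[
K_x=\{u\in\R^n\mid x+tu\in X\text{ for all sufficiently small }t>0\}.
\]
If $r$ is $\cA$-small for $x$ and $|u|<r$, the points $x+tu$ with $0<t\le1$
lie in a single cell, so
\begin{equation}
\label{eq:cone}
x+u\in X\ \leftrightarrow\ u\in K_x .
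\end{equation}

\begin{lem}
\label{le:strata}
Let $r$ be $\cA$-small for $x$ and let $z\in B(x,r)$.
\begin{enumerate}
\item $\Str(x)=\{v\mid K_x+\R v=K_x\}$. In particular $\Str(x)$ is a vector
space.
\item $\Str(x)\subseteq\Str(z)$.
\item $z\sim x$ if and only if $z-x\in\Str(x)$.
\end{enumerate}
Consequently $x$ is singular if and only if it is isolated in its
$\sim$-class.
\end{lem}

\begin{proof}
Let $v\in\Str(x)$, $u\in K_x$ and $\lambda\in\R$. For small $t>0$ we have
$x+tu\in X$, hence $x+t(u+\lambda v)\in X$. Thus $K_x+\R v=K_x$. Conversely,
if this equality holds, then (\ref{eq:cone}) shows that the condition defining
a stratum holds for $v$ in all of $B(x,r)$. This proves (1), and also (2)
since $B(x,r)$ contains a ball centered at $z$.

Put $u=z-x$. If $u\in\Str(x)$, then $z\sim x$ by (1) and (\ref{eq:cone}). For
the converse, note that every hyperplane of $\cA$ through $z$ passes through
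$x$, and so is parallel to $u$. Two points close enough to $z$ which differ by
a multiple of $u$ are therefore in the same cell, that is, $u\in\Str(z)$. If
$z\sim x$ this gives $u\in\Str(x)$. The last assertion follows from (3).
\end{proof}

\subsection{Singular points and definability}

The equivalence of the first two conditions below is
\cite[Theorem 6.1]{BC21}. The idea of passing to coordinate subspaces comes
from the proof given there.

\begin{thm}
\label{th:char}
For an \Ls-definable relation $X\subseteq\R^n$ the following are equivalent.
\begin{enumerate}
\item $X$ is \Ss-definable.
\item $X$ has finitely many singular points, and its rational sections are all
\Ss-definable.
\item For every coordinate subspace $Q$, the set of $(X,Q)$-singular points is
bounded.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\rightarrow(2)$. The claim about sections is clear. Take a finite
arrangement describing $X$. By Lemmas~\ref{le:cell} and~\ref{le:strata} a
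singular point is isolated in its cell, so it is the only point of this convex
set. There are finitely many cells.

$(2)\rightarrow(3)$. The cases $Q=\R^n$ and $Q=\{0\}$ are immediate. Otherwise
$Q$ lies in a hyperplane $x_i=0$, so $X\cap Q$ is \Ss-definable, and we apply
$(1)\rightarrow(2)$ inside $Q$.

$(3)\rightarrow(1)$. Let $\cA=\cG_m$ describe $X$. Let $S$ be the bounded set
of points which are $(X,Q)$-singular for some $Q$, and let $\cC$ be the finite
set of hyperplanes of $\cA$ which meet $S$. We show that $\cC$ describes $X$.

Fix $x$ and put $F=x+\Str(x)$ and $P=F\cap B(x,r)$, where $r$ is $\cA$-small
for $x$. All points of the convex set $P$ are equivalent to $x$ by
Lemma~\ref{le:strata}(3), and a hyperplane containing $P$ contains $F$. By
Lemma~\ref{le:removal} it only remains to prove that $F$ meets $S$.

The set $Y=\{z\in F\mid \Str(z)\subseteq\Str(x)\}$ contains $x$, and it is
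closed by Lemma~\ref{le:strata}(2). The function $f(z)=\sum_i\sqrt{|z_i|}$ is
continuous and tends to infinity with $|z|$, so it attains its minimum on $Y$
at some point $z$. Let $Q_0$ be spanned by the $e_i$ with $z_i\neq0$. Suppose
that $Q_0\cap\Str(z)$ contains a vector $v\ne0$. For small $\epsilon>0$ the
points $z\pm\epsilon v$ lie in $F$ and are equivalent to $z$, so they lie in
$Y$. But strict concavity of the square root gives
$f(z+\epsilon v)+f(z-\epsilon v)<2f(z)$, which is impossible.

Hence $Q_0\cap\Str(z)=\{0\}$, and we can enlarge $Q_0$ to a coordinate
subspace $Q$ with $\R^n=Q\oplus\Str(z)$. We have $z\in Q$, the cone of
$X\cap Q$ at $z$ is $K_z\cap Q$, and $K_z=(K_z\cap Q)+\Str(z)$. If $v\in Q$ is
a stratum of $X\cap Q$ at $z$, then $K_z\cap Q$ is invariant under $\R v$ by
Lemma~\ref{le:strata}(1), applied inside $Q$. So is $K_z$, whence
$v\in Q\cap\Str(z)=\{0\}$. Thus $z$ is $(X,Q)$-singular, and $z\in F\cap S$.
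\end{proof}

The sentence (\ref{eq:sentence}) depends on $m$, which is squared at each
quantifier of $\phi$. Condition (3) gives a test which does not involve $m$.

\begin{cor}
\label{co:uniform}
For each $n\ge1$ one can construct a sentence $\psi_n$, in the signature of
\Ss\ enriched with an $n$-ary predicate, such that an \Ls-definable relation
$X\subseteq\R^n$ is \Ss-definable if and only if
$\langle\R,+,<,1,X\rangle\models\psi_n$.
\end{cor}

\begin{proof}
For each of the $2^n$ coordinate subspaces $Q$, let $x\sim_Q y$ abbreviate
\[
\exists r>0\ \forall w\in Q\ \big(|w|<r\rightarrow
(x+w\in X\leftrightarrow y+w\in X)\big).
\]
By the last assertion of Lemma~\ref{le:strata}, applied to $X\cap Q$ inside
$Q$, condition (3) is expressed by
\[
\bigwedge_Q\ \exists M\ \forall x\in Q\ \Big(|x|>M\rightarrow
\forall s>0\ \exists y\in Q\ (0<|y-x|<s\wedge x\sim_Q y)\Big). \qedhere
\]
\end{proof}

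For fixed $n$, substituting $\phi$ for the predicate in $\psi_n$ gives an
\Ls-sentence of length linear in that of $\phi$. The complexity estimate of
\cite[Section 6.2]{BC21} rests on exactly such a reduction, so it is recovered
as well.

\section{Conclusion}

We end with an extension and a limitation of the method.

In Proposition~\ref{pr:finite} the hyperplanes of $\cB$ need not be rational.
So an \Ls-definable relation which is a finite Boolean combination of
halfspaces with arbitrary real coefficients is already \Ss-definable. In
particular, the sentence (\ref{eq:sentence}) also decides definability in \Ss\
with real parameters.

On the other hand, our argument starts from an arrangement describing the
relation, and it is the \Ls-formula which supplies it. The results of
\cite{BC22} on arbitrary relations, and on relations given by automata, do not
assume such a formula and are not reproved here. It would be interesting to
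know whether they can be shortened in a similar way.

\end{document}
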